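\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Lef}{\mathsf{Lef}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\eb}{\mathbb{E}}
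\newcommand{\xl}{\mathcal{X}}
\newcommand{\dl}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\mk}{\mathfrak{M}}

\begin{document}

\title[Positivity of BPS polynomials]{Refined curve counts relative to a cubic and positivity of BPS polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the BPS polynomial of Arg\"uz and Bousseau is a sum of quantum integers, for every smooth projective surface and every class in which it is defined. In particular, its coefficients are non-negative and unimodal, and the Gopakumar-Vafa invariants it encodes alternate in sign. The higher genus BPS polynomials of Ding and Hu are also sums of quantum integers on rational surfaces with $K^2\geq0$, in classes of positive anticanonical degree. Both results follow from a refined correspondence theorem relative to a smooth cubic. It holds in every genus, with tangency conditions, for the plane blown up at any number of points of the cubic.
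\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Mikhalkin's correspondence theorem \cite{mik}, curves on a toric surface can be counted tropically. Block and G\"ottsche \cite{bg} replaced the multiplicity $m$ of a tropical vertex by the quantum integer
$$
[m]_q=q^{-\frac{m-1}{2}}+q^{-\frac{m-3}{2}}+\cdots+q^{\frac{m-1}{2}},
$$
and Bousseau \cite{bou19} identified the resulting polynomials, under $q=e^{iu}$, with generating series of Gromov-Witten invariants with a Lambda class insertion. Since $[m]_q$ is the character of the $m$-dimensional irreducible representation of $SL_2$, his theorem contains a strong positivity statement. An infinite series of Hodge integrals sums to the character of a representation of $SL_2$, and the dimension of this representation is the number of curves.

The series makes sense without a toric structure. Let $X$ be a smooth complex projective surface, let $d\in H_2(X;\zb)$ satisfy $c:=c_1(X)\cdot d\geq1$, and let $g'\geq0$. With $n=c+g'-1$, put
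\begin{equation}\label{eq:P}
P^X_{g',d}=\Big(2\sin\frac u2\Big)^{2-2g'-c}\sum_{g\geq g'}u^{2g-2+c}\int_{[\overline M_{g,n}(X,d)]^{vir}}(-1)^{g-g'}\lambda_{g-g'}\prod_{j=1}^nev_j^*(pt).
\end{equation}
For $g'=0$ this is the BPS polynomial of Arg\"uz and Bousseau \cite{ab}. It lies in $\zb[q^{\pm1}]$ because it is assembled from the Gopakumar-Vafa invariants of $X\times\pb^1$. The series for $g'>0$ was studied by Ding and Hu \cite{dh}. Both papers use Brugall\'e's floor diagrams relative to a conic \cite{bru} to obtain positive formulas for the plane blown up at no more than six points.

For an arbitrary number of points there is no evident reason for positivity. Gopakumar-Vafa invariants are signed counts. From ten points on the anticanonical class is not nef, and multiple covers enter degeneration formulas with negative weights, as they do in Parker's algorithm \cite{par}. The purpose of this paper is to show that the positivity of the toric theory nevertheless holds for the BPS polynomials of all surfaces.

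\subsection*{Main results}

\begin{theorem}[Theorem \ref{thm:abs}]\label{thm:1}
Let $X$ be a smooth projective surface and let $c_1(X)\cdot d\geq1$. Suppose that $g'=0$, or that $X$ is rational with $K_X^2\geq0$. Then
$$
P^X_{g',d}=\sum_{j\geq0}a_j\,[2j+1]_q
$$
for non-negative integers $a_j$, almost all zero. In particular, $P^X_{g',d}$ is a Laurent polynomial in $q$ with non-negative and unimodal coefficients.
\end{theorem}

For example, the polynomial of the class $2c_1$ on a cubic surface, computed in \cite{ab}, equals $[9]_q+12[7]_q+87[5]_q+447[3]_q+1371$.

\begin{corollary}[Corollary \ref{cor:gv}]
Let $n_g$ be the Gopakumar-Vafa invariants of $X\times\pb^1$ encoded by $P^X_{0,d}$. Either they all vanish, or there is an integer $h\geq0$ with $2h+1\leq n_0$ such that $(-1)^gn_g>0$ for $g\leq h$ and $n_g=0$ for $g>h$.
\end{corollary}

We prove Theorem \ref{thm:1} by working relative to a cubic instead of a conic. Let $X_k$ be the blow-up of $\pb^2$ at $k$ distinct points of a smooth cubic, and let $D$ be the strict transform of the cubic. The series $P^{X_k|D}_{g',d}(\mu_1,\mu_2)$, defined in \eqref{eq:Prel}, counts curves with fixed contacts of orders $\mu_1$ and free contacts of orders $\mu_2\neq\emptyset$ along $D$.

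\begin{theorem}[Theorem \ref{thm:rel}]\label{thm:2}
Let $k\geq0$ and $g'\geq0$ be arbitrary. If $g'=0$ and there is only one contact point, assume that its order is $1$. Then $P^{X_k|D}_{g',d}(\mu_1,\mu_2)$ equals a finite refined count of graphs in an affine surface with two singular points, and it is a sum of quantum integers.
\end{theorem}

For large $k$ the curve $D$ is very negative. However, $\lambda_g$ vanishes on maps that dominate an elliptic curve, so the absolute and relative series agree when $g'=0$. Since $D$ is anticanonical, the pair $(X_k,D)$ degenerates to a union of Looijenga pairs, and we show that the degeneration formula becomes a recursion on rooted trees. The multiplicity of a single tree is in general neither positive nor a polynomial. Positivity appears when the trees are collected into quantum dilogarithms, and it comes from the hard Lefschetz theorem for moduli spaces of quiver representations.

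We do not treat classes with $c_1(X)\cdot d\leq0$. Our method also leaves the following case open, because covers of $D$ then contribute to the absolute invariants.

\begin{question}
Is $P^{X_k}_{g',d}$ a sum of quantum integers when $k\geq10$ and $g'\geq1$?
\end{question}

\subsection*{Relation with previous results}
For toric del Pezzo surfaces, Hirzebruch surfaces and $X_k$ with $k\leq6$, Theorem \ref{thm:1} can be read off from \cite{bou19,ab,dh}. For the other rational surfaces with $K_X^2\geq0$ it contains a positive answer, in classes with $c_1(X)\cdot d\geq1$, to the integrality question of \cite{dh}. Arg\"uz and Bousseau \cite{ab} note that Parker's algorithm can be refined for any number of points. They also conjecture that BPS polynomials are K-theoretic invariants of moduli spaces of sheaves on $K_X$. We neither use nor prove this conjecture.

Tropical correspondences relative to a smooth anticanonical curve were obtained by Gr\"afnitz \cite{gra,gra2} and Bousseau \cite{bou23} for del Pezzo surfaces with one or two contact points. Gluing from the leaves of a tree to its root appears in \cite{bou20,gra,gro,ran}. Our blow-up formula for Looijenga pairs follows \cite{gps,bou20}, and Lemma \ref{lem:generic} adapts the dimension count of \cite{mik}.

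Davison and Mandel \cite{dma} proved that quantum scattering preserves non-negativity of coefficients, together with a weak form of the Lefschetz property. We need the full Lefschetz property for scattering in the plane, and prove it in Section \ref{sec:2}. The argument combines their use of the integrality theorem \cite{mer,dme} with the abelianization of quivers from \cite{mps,rsw}.

\subsection*{Organization of the paper}
Section \ref{sec:2} proves positivity for refined counts of plane tropical trees. Section \ref{sec:3} gives the gluing formula and extends positivity to all Looijenga pairs. In Section \ref{sec:4} we prove the correspondence relative to a cubic. Section \ref{sec:5} treats the absolute invariants.

\subsection*{Notations}
We put $t=q^{1/2}=e^{iu/2}$ and $\s=2\sin\frac u2=-i(t-t^{-1})$. We write $\Lef$ for the set of finite sums of quantum integers $[m]_q$ with $m\geq1$, including the empty sum. This is the set of characters of $SL_2$, so it is closed under sums and products. The length of a partition $\mu$ is $l(\mu)$, and the divisibility of an integral vector $v$ is $|v|$. Unbounded edges of a graph are called legs.

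\section{Quantum dilogarithms and tropical refined counts}\label{sec:2}

\subsection{Quantum dilogarithms}
Let $\psi_l$ be the substitution $t\mapsto(-1)^{l-1}t^l$. For $p\in\zb[t^{\pm1}]$ and a monomial $M$, put
$$
\Ll(p;M)=i\sum_{l\geq1}\frac1l\,\psi_l\Big(\frac{p}{t-t^{-1}}\Big)M^l,\qquad \eb(p;M)=\exp\big(-i\Ll(p;M)\big).
$$
The series $\Ll$ is additive in $p$, its first term is $pM/\s$, and
\begin{equation}\label{eq:L1}
\Ll(1;M)=\sum_{l\geq1}\frac{(-1)^{l-1}}{2l\sin(lu/2)}M^l.
\end{equation}

In the character of a graded vector space we count degree $k$ with $t^{-k}$. We grade a representation $V$ of $SL_2$ by its weights. If $V$ has character $p$, then $\eb(p;M)$, expanded in $t^{-1}$, is the character of the free graded-commutative algebra on $V\otimes H^*(B\cb^*)[-1]$, where $M$ records the number of factors.

We work in the quantum torus with monomials $z^v$, $v\in\zb^2$, and product $z^vz^w=t^{\det(v,w)}z^{v+w}$, over a power series ring in central variables $T_1,\dots,T_r$. Given non-zero vectors $v_1,\dots,v_r$ and $\gamma\in\zb^r$, we write $v(\gamma)=\sum\gamma_jv_j$.

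\begin{lemma}\label{lem:factor}
Let $v_1,\dots,v_r$ lie in an open half-plane, in weakly counterclockwise order, and let $p_1,\dots,p_r\in\Lef$. Then there are $p_\gamma\in\Lef$ such that
\begin{equation}\label{eq:factor}
\eb(p_1;T_1z^{v_1})\cdots\eb(p_r;T_rz^{v_r})=\prod_{0\neq\gamma\in\zb_{\geq0}^r}\eb(p_\gamma;T^\gamma z^{v(\gamma)}),
\end{equation}
where the factors on the right are in clockwise order of $v(\gamma)$.
\end{lemma}

We use the integrality theorem of Davison and Meinhardt for quivers without potential \cite[Theorems A and C, and Section 6]{dme}, which lifts \cite{mer} to cohomology. Fix a quiver, a stability condition and a slope, and suppose that the Euler form $\chi$ is symmetric on the dimension vectors $e$ of this slope. Let $\mk_e^{ss}$ be the stack of semistable representations and $M_e$ its moduli space. The Hall algebra $\bigoplus_eH^*(\mk_e^{ss})[\dim\mk_e^{ss}]$ has a perverse filtration. The associated graded algebra satisfies
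\begin{equation}\label{eq:comm}
xy=(-1)^{\chi(e,e')}yx
\end{equation}
for $x,y$ of dimension vectors $e,e'$. Subject to this rule, it is freely generated by the spaces
$$
IH^*(M_e)[\dim M_e]\otimes H^*(B\cb^*)[-1]
$$
for those $e$ that admit a stable representation. The generators are obtained from the lowest perverse truncation and the first Chern class of the determinant line bundle. Hence this description is compatible with automorphisms of the quiver that preserve the stability condition.

\begin{proof}[Proof of Lemma $\ref{lem:factor}$]
Let $Q_\gamma$ be the quiver with $\gamma_j$ vertices of color $j$ and, for $j<k$, with $\det(v_j,v_k)$ arrows from each vertex of color $j$ to each vertex of color $k$. Let $\mk_\gamma$ be the stack of representations of dimension one at every vertex. The group $S_\gamma=\prod S_{\gamma_j}$ acts on it. We define the slope of a representation with $\delta_j$ dimensions of color $j$ by the direction of $v(\delta)$, with slopes increasing clockwise. Up to sign, the antisymmetrization of $\chi$ is $\det(v(\delta),v(\delta'))$, so $\chi$ is symmetric on each slope. Since $Q_\gamma$ is acyclic, the moduli space $M_\gamma$ is projective.

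Let $V_j$ be the representation of $SL_2$ with character $p_j$. For a graded representation $H$ of $S_\gamma$, let $\langle H\rangle$ be the character of
$$
\Big(H\otimes\sgn\otimes\bigotimes_jV_j^{\otimes\gamma_j}\Big)^{S_\gamma},
$$
where the tensor factors are permuted with Koszul signs. Put $p_\gamma=\langle IH^*(M_\gamma)[\dim M_\gamma]\rangle$ if a stable representation exists, and $p_\gamma=0$ otherwise. By the hard Lefschetz theorem for an $S_\gamma$-invariant ample class, $IH^*(M_\gamma)[\dim M_\gamma]$ is a representation of $SL_2\times S_\gamma$. Thus $p_\gamma\in\Lef$. It remains to check \eqref{eq:factor}.

The ring $H^*(\mk_\gamma)$ is a polynomial ring with one generator for each vertex, and
$$
\dim\mk_\gamma=a(\gamma)-\sum_j\gamma_j,\qquad a(\gamma):=\sum_{j<k}\gamma_j\gamma_k\det(v_j,v_k).
$$
The sign representation accounts for the shift $[-1]$ at each vertex. Therefore the left side of \eqref{eq:factor} is
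\begin{equation}\label{eq:total}
\sum_\gamma\big\langle H^*(\mk_\gamma)[\dim\mk_\gamma]\big\rangle\,T^\gamma z^{v(\gamma)}.
\end{equation}

The Harder-Narasimhan strata of $\mk_\gamma$ are indexed by partitions of the vertex set into blocks of types $\gamma^1,\dots,\gamma^m$ with strictly decreasing slopes. The stratification is perfect, and $S_\gamma$ permutes the strata with stabilizers $\prod_aS_{\gamma^a}$. A stratum has the cohomology of $\prod_a\mk^{ss}_{\gamma^a}$, and counting arrows gives
$$
\dim\mk_\gamma-2\operatorname{codim}-\sum_a\dim\mk_{\gamma^a}=\sum_{a<b}\det\big(v(\gamma^b),v(\gamma^a)\big).
$$
Hence \eqref{eq:total} is the clockwise product, over rays $\rho$, of the series
\begin{equation}\label{eq:ray}
1+\sum_{0\neq v(\gamma)\in\rho}\big\langle H^*(\mk^{ss}_\gamma)[\dim\mk_\gamma]\big\rangle\,T^\gamma z^{v(\gamma)}.
\end{equation}

Now apply the integrality theorem to $Q_\gamma$. The associated graded space of $H^*(\mk_\gamma^{ss})[\dim\mk_\gamma]$ is a sum over unordered partitions of the vertex set into blocks of equal slope. Each summand is the tensor product of the generating spaces of its blocks. There are $a(\delta)$ arrows from one block of type $\delta$ to another. By \eqref{eq:comm}, a permutation that exchanges two such blocks acts by exchanging the tensor factors and multiplying by $(-1)^{a(\delta)}$. After twisting by $\sgn$, this sign becomes $(-1)^{\dim\mk_\delta}$. This is the Koszul sign, since the generating space lies in degrees congruent to $\dim\mk_\delta$ modulo $2$. So \eqref{eq:ray} is the character of a free graded-commutative algebra, and it equals $\prod_{v(\gamma)\in\rho}\eb(p_\gamma;T^\gamma z^{v(\gamma)})$.
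\end{proof}

\subsection{Refined counts of plane tropical trees}
Let $w_1,\dots,w_m\in\zb^2$ be non-zero vectors with non-zero sum. Consider rational plane tropical curves with legs $w_1,\dots,w_m$ on fixed general lines and one more leg $-\sum w_j$. Put
$$
F^{\trop}(w_1,\dots,w_m)=\sum_h\prod_V2\sin\frac{m_Vu}2,
$$
where $h$ runs over these curves and $m_V$ is the multiplicity of the trivalent vertex $V$. We have $F^{\trop}(w_1)=1$. We set $F^{\trop}=0$ if $\sum w_j=0$.

\begin{proposition}\label{prop:trop}
Let $v_1,\dots,v_r\in\zb^2$ be any non-zero vectors and let $p_j\in\Lef$. Write $\sum_j\Ll(p_j;T_jz^{v_j})=\sum_wA_wz^w$. Then there are $p_\gamma\in\Lef$ such that
\begin{equation}\label{eq:trop}
\sum_{m\geq1}\frac1{m!}\sum_{w_1,\dots,w_m}F^{\trop}(w_1,\dots,w_m)A_{w_1}\cdots A_{w_m}z^{\sum w_j}=\sum_{v(\gamma)\neq0}\Ll(p_\gamma;T^\gamma z^{v(\gamma)}).
\end{equation}
\end{proposition}

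\begin{proof}
We work modulo a high power of $(T_1,\dots,T_r)$. Take the scattering diagram with lines $\rb v_j$, oriented by $-v_j$, and functions $\eb(p_j;T_jz^{v_j})$. Complete it to a consistent diagram. The unbounded outgoing functions, collected by direction, do not change when the lines are translated \cite[Section 1.4]{gps}.

The sum of their logarithms is $-i$ times the left side of \eqref{eq:trop}; this is the argument of \cite{gps,fs}. Indeed, both expressions are power series in the $A_w$, so it suffices to compare them for lines in general position with functions $\exp(-i\epsilon_jz^{w_j})$, where $\epsilon_j^2=0$. Each crossing then creates one ray, whose logarithm is the commutator
$$
[-i\epsilon z^w,-i\epsilon'z^{w'}]=-i\epsilon\epsilon'\cdot2\sin\frac{\det(w,w')u}2\cdot z^{w+w'},\qquad\det(w,w')>0.
$$
The rays of this diagram correspond to the tropical curves counted by $F^{\trop}$.

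Now translate the $j$-th line to $\{x:\det(x,v_j)=c_j\}$, where $c_1,\dots,c_r$ are linearly independent over $\qb$. By induction, the monomial $T^\gamma z^{v(\gamma)}$ occurs only on the line
$$
\ell_\gamma=\Big\{x:\det(x,v(\gamma))=\sum\gamma_jc_j\Big\}.
$$
For a fixed point $x$, this equation defines a subgroup of $\zb^r$ on which $v$ is injective. So no non-trivial non-negative combination of the vectors $v(\gamma)$ occurring at $x$ is zero, and these vectors lie in an open half-plane. Consistency at $x$ is therefore an identity of the form \eqref{eq:factor}, with the incoming functions on the left and the outgoing functions on the right.

We show that the factor with monomial $T^\gamma z^{v(\gamma)}$ on each segment of $\ell_\gamma$ is $\eb(p;T^\gamma z^{v(\gamma)})$ with $p\in\Lef$. We use induction on $\sum\gamma_j$, and for fixed $\gamma$ we follow the finitely many segments of $\ell_\gamma$ in order. On the first segment, $p$ is zero or one of the $p_j$. At a vertex, the outgoing $p$ depends only on the incoming $p$ and on factors of lower degree, so Lemma \ref{lem:factor} applies. The last segments give \eqref{eq:trop}.
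\end{proof}

\section{Gromov-Witten invariants of Looijenga pairs}\label{sec:3}

\subsection{The vertex invariants}
A \emph{Looijenga pair} is a smooth projective rational surface $Y$ with an anticanonical cycle of rational curves $\partial Y$. Its tropicalization $B_Y$ is an oriented integral affine cone, possibly singular at the origin \cite{ghk}. Contact orders along $\partial Y$ are integral points of $B_Y$, and tropicalizations of stable log maps are balanced away from the origin \cite[Section 2]{gs}.

Let $\beta\in H_2(Y;\zb)$, and let $v_0,\dots,v_m$ be non-zero contact orders, with $m\geq0$. After blowing up corners of $\partial Y$, each $v_j$ is a tangency of order $|v_j|$ to one boundary component, and $\beta$ has at most one lift compatible with these tangencies. Let $\overline M_g$ be the corresponding space of genus $g$ stable log maps. We put
$$
F_Y(\beta;v_1,\dots,v_m|v_0)=\prod_{j=1}^m|v_j|\cdot\sum_{g\geq0}u^{2g-1+m}\int_{[\overline M_g]^{vir}}(-1)^g\lambda_g\prod_{j=1}^mev_j^*(pt),
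$$
where $ev_j$ takes values in the boundary component of $v_j$. By \cite{aw}, this does not depend on the corner blow-ups. We use the following evaluations.

\begin{enumerate}
\item[(V1)] If $Y$ is toric, then $\sum_{j\geq0}v_j=0$, the class $\beta$ is determined by the $v_j$, and $F_Y=F^{\trop}(v_1,\dots,v_m)$ \cite[Theorem 6]{bou19}.
\item[(V2)] If $E$ is a $(-1)$-curve not contained in $\partial Y$, then the invariant of the class $lE$ with $m=0$ is $(-1)^{l-1}/(2l\sin(lu/2))$; see \cite[Theorem 5.1]{bp} and \cite{bou20}.
\item[(V3)] If $Y$ is toric, the invariant with two free contacts $v,-v$, one interior point condition and the insertion $(-1)^g\lambda_g$ is $1$ for $g=0$ and $0$ for $g>0$.
\end{enumerate}

In (V3), and in (V1) when all $v_j$ are parallel, the curves cover a fiber of a ruling. Two general point conditions cannot both be met. One condition fixes the fiber, whose trivial normal bundle gives a second factor $\lambda_g$, and $\lambda_g^2=0$ for $g>0$; compare \cite[Section 5]{bou21}. In particular, a parallel vertex in (V1) has $F_Y=1$ if $m=1$, and $F_Y=0$ otherwise.

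\subsection{The degeneration formula}\label{sec:deg}
Let $\xl$ be a smooth threefold, projective over a smooth pointed curve, with reduced central fiber $\xl_0$. Let $\dl$ be a horizontal divisor such that $\dl+\xl_0$ has simple normal crossings and the family is log smooth. Assume that every component $Y_x$ of $\xl_0$, with the boundary cut out by $\dl$ and the other components, is a Looijenga pair.

The dual complex $B$ has a vertex $x$ for each component and an edge $e$ for each boundary curve $C_e\cong\pb^1$. The edge is unbounded if $C_e\subset\dl$. We write $C_e^\circ\cong\cb^*$ for the complement of the corners in $C_e$. A \emph{refinement} is a degeneration of the same kind, with the same general fiber, obtained by a base change and a subdivision of $B$. By \cite{kkms}, every rational subdivision that does not change the general fiber is dominated by a refinement. The new components are toric, and the old ones are blown up at corners.

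We impose $n$ point conditions by sections through the interiors of distinct toric components $Y_{x_1},\dots,Y_{x_n}$. Some contact points with $\dl$ are \emph{fixed} by sections of $\dl$ through the curves $C_e^\circ$, and the others are \emph{free}.

\begin{definition}
A \emph{decorated graph} is a connected weighted graph $\Gamma$ with labeled legs, together with a map $h$ to $B$ sending vertices to vertices and edges onto edges. It has the following additional data.
\begin{enumerate}
\item For each $j\leq n$ there is a \emph{marked} vertex over $x_j$.
\item The legs correspond to the contact points, and their weights are the contact orders. A fixed leg lies over the edge determined by its section.
\item Each vertex $V$ has a class $\beta_V\in H_2(Y_{h(V)};\zb)$, and $\beta_V\cdot C_e$ is the total weight of the edges at $V$ over $e$.
\end{enumerate}
\end{definition}

Given genera $g_V$, let $M_V$ be the space of stable log maps to $Y_{h(V)}$ with the data of $V$, cut down by the point conditions and fixed contacts at $V$. There is an evaluation map
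$$
ev:M=\prod_VM_V\longrightarrow Z=\prod_{e\text{ bounded}}C_{h(e)}\times C_{h(e)}.
$$
Let $\Delta\subset Z$ be the diagonal.

\begin{theorem}[Logarithmic degeneration formula \cite{acgs,ran}; see also {\cite[Section 8]{mr}}]\label{thm:deg}
A Gromov-Witten invariant of the general fiber is a finite sum over rigid tropical curves in $B$, decorated with genera and classes. Such a curve has no contracted edges. In a suitable refinement, and after inserting bivalent vertices of genus $0$, it is a decorated graph $\Gamma$. Its contribution is the integral of the remaining insertions over
$$
\frac{\prod_{e\text{ bounded}}w_e}{|\aut(\Gamma,(g_V))|}\ (ev')^*[\Delta']\cap[M']^{vir}.
$$
Here $ev':M'\to Z'$ is obtained from $ev$ by logarithmic modifications, $[M']^{vir}$ pushes forward to $\prod_V[M_V]^{vir}$, and $\Delta'$ is the strict transform of $\Delta$.
\end{theorem}

On the stratum of $\Gamma$, the Hodge bundle is an extension of a trivial bundle of rank $b_1(\Gamma)$ by the Hodge bundles of the vertices. So $\lambda_{g-g'}$ vanishes if $b_1(\Gamma)>g'$, and it equals $\prod_V\lambda_{g_V}$ if $b_1(\Gamma)=g'$.

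\begin{definition}
A decorated graph is \emph{rooted} if its marked vertices are bivalent, and cutting it at these vertices leaves a union of trees, each with exactly one free leg. We orient each tree towards its free leg and put
$$
\mult(\Gamma)=\frac1{|\aut(\Gamma)|}\prod_{V\text{ unmarked}}F_{Y_{h(V)}}(\beta_V;\text{incoming edges}\,|\,\text{outgoing edge}).
$$
\end{definition}

\begin{proposition}\label{prop:glue}
Let $\Gamma$ be rooted, with $b_1(\Gamma)=g'$ and $l$ legs. Sum its contributions to the invariants with insertion $(-1)^{g-g'}\lambda_{g-g'}$ over all genera $g_V$, with weight $u^{2g-2+l}$. The result, multiplied by the weights of the fixed legs, is $\mult(\Gamma)$.
\end{proposition}

\begin{proof}
We first show that, at any point of $ev^{-1}(\Delta)$, all contact points map to the open curves $C_e^\circ$. This holds for the fixed legs. It holds at a marked vertex, whose curve covers the fiber of a toric ruling through an interior point.

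Consider an unmarked vertex $V$, and tropicalize its stable log map to a curve in the cone $B_{Y_{h(V)}}$. The \emph{moment} of an oriented edge with contact order $v$ through a point $x$ is $\det(x,v)$. It is constant along the edge. The moments of the edges leaving a vertex add up to zero: this follows from balancing away from the origin, and it is trivial at the origin. Hence the moments of the legs add up to zero. A leg has moment zero exactly when it lies on its ray, that is, when the contact point maps to $C_e^\circ$. So if the incoming contact points of $V$ are interior, then so is the outgoing one. The claim follows by induction along the trees.

The modification $Z'\to Z$ is an isomorphism over the interior. Thus $[\Delta']$ differs from the pullback of $[\Delta]$ by a cycle over the boundary of $\Delta$, and the preimage of this cycle in $M'$ is empty. We may therefore integrate over $ev^*[\Delta]\cap[M]^{vir}$, and split each diagonal as $pt\otimes1+1\otimes pt$.

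After inserting $\lambda_{g_V}$, a marked vertex needs no boundary point class. An unmarked vertex needs a point class on all but one of its edges and legs, where fixed legs count as carrying one. By induction from the leaves, the exception is the outgoing edge. Marked vertices contribute $1$ by (V3). Every bounded edge and every fixed leg is incoming at exactly one unmarked vertex, which accounts for the weights. Finally, $2g-2+l=\sum_V(2g_V-2+\operatorname{val}V)$.
\end{proof}

\subsection{Positivity for Looijenga pairs}
Let $Y$ be a Looijenga pair. We use formal symbols $z^v$ for non-zero contact orders, with $(z^v)^l=z^{lv}$. For $A=\sum_vA_vz^v$, put
$$
\Sl_Y(A)=\sum_{m\geq0}\frac1{m!}\sum_{\beta,v_0,\dots,v_m}F_Y(\beta;v_1,\dots,v_m|v_0)\,A_{v_1}\cdots A_{v_m}\,Q^\beta z^{v_0}.
$$
We call a series \emph{positive} if it is a sum of terms $\Ll(p;M)$ with $p\in\Lef$.

\begin{lemma}\label{lem:blowup}
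Let $Y\to Y'$ be the blow-up of a smooth point of $\partial Y'$, with exceptional curve $E$. Let $v$ be the primitive contact order of the boundary component $C$ containing this point. Identifying classes on $Y'$ with their pullbacks, we have
$$
\Sl_Y(A)=\Ll(1;Q^Ez^v)+\Sl_{Y'}\big(A+\Ll(1;Q^{-E}z^v)\big).
$$
\end{lemma}

\begin{proof}
We compute one invariant $F_Y$ at a time, so we may assume that its contact orders lie on rays. Degenerate $Y'$ to the normal cone of $C$, and blow up the section traced by the given point. The general fiber is $Y$. The central fiber is $Y'\cup R$, where $R$ is a $\pb^1$-bundle over $C$ blown up at a point of its outer section. The dual complex is $B_{Y'}$ with a second singular point $o$ on the ray of $v$. Rays from the origin remain straight lines. We specialize the fixed contacts so that their legs lie on such rays.

Here $g'=0$, there are no marked vertices, and there is one free leg. So every contributing graph is a rooted tree, and Proposition \ref{prop:glue} applies. We show by induction from the leaves that all its edges lie on rays from the origin. At the origin there is nothing to prove. At a toric vertex this follows from balancing, and (V1) shows that the vertex is bivalent with factor $1$.

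At a vertex over $o$, the class has the same degree on the two boundary fibers of $R$. The incoming edges contribute to neither degree, and the outgoing edge contributes to at most one. So both degrees vanish, the outgoing edge lies on the ray of $v$, and the curve lies in a fiber of $R$. If there is an incoming edge, its point condition can be placed in a smooth fiber, so the vertex is again bivalent with factor $1$. Otherwise the curve covers one component of the singular fiber, and (V2) applies.

A cover of $E$ has its edge pointing away from the origin, so it is the whole curve. These covers give the first term, by \eqref{eq:L1}. Every other tree has exactly one vertex at the origin. Its incoming edges come from the fixed legs and from covers of the other component of the singular fiber. Such a cover of degree $l$ changes the class by $-lE$. This gives the second term.
\end{proof}

\begin{proposition}\label{prop:loo}
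Let $Y$ be a Looijenga pair, and let $A=\sum_{j=1}^r\Ll(p_j;T_jz^{v_j})$ with $p_j\in\Lef$. Then $\Sl_Y(A)$ is positive. Moreover, every $F_Y(\beta;w_1,\dots,w_m|w_0)$ is a rational function of $t$, and $t\mapsto-t$ multiplies it by $(-1)^{|w_0|+\cdots+|w_m|}$.
\end{proposition}

\begin{proof}
Suppose first that $Y$ is toric. In the coefficient of $T^\gamma$, the class $\beta$ and the outgoing vector $-v(\gamma)$ are determined by $\gamma$, and both are multiplied by $l$ when $\gamma$ is. So positivity follows from (V1) and Proposition \ref{prop:trop}. By Pick's formula, the multiplicity of a trivalent vertex has the parity of the sum of its three weights. This gives the sign.

Both statements are unaffected by corner blow-ups. By Lemma \ref{lem:blowup} they pass from $Y'$ to $Y$: we treat $Q^{-E}$ as one more variable $T_{r+1}$, and note that the $l$-th coefficient in \eqref{eq:L1} has the parity of $l$. After corner blow-ups, every Looijenga pair is obtained from a toric pair by successively blowing up smooth points of the boundary \cite[Proposition 1.3]{ghk}.
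\end{proof}

\begin{example}
Let $Y'$ be toric. Take one fixed contact $w$ with $|\det(w,v)|=\kappa>0$, and a class with $\beta\cdot E=2$. In Lemma \ref{lem:blowup}, two simple leaves contribute $\frac12[\kappa]_q^2$ and one double leaf contributes $-\frac12[\kappa]_{q^2}$. The sum is the character of the second exterior power of the $\kappa$-dimensional irreducible representation.
\end{example}

\section{Refined counts relative to a cubic from degeneration}\label{sec:4}

\subsection{Relative Gromov-Witten invariants}
In this section $(X,D)$ is either $(X_k,D)$, or $\pb^1\times\pb^1$ with a smooth curve of bidegree $(2,2)$. Let $\mu=(\mu_1,\mu_2)$ be an ordered partition of $d\cdot D$ with $\mu_2\neq\emptyset$, and let $n=g'-1+l(\mu_2)$. We put
$$
N^{X|D}_{g,d}(g',\mu_1,\mu_2)=\frac1{|\aut(\mu_2)|}\int_{[\overline M_{g,n}(X|D,d,\mu)]^{vir}}(-1)^{g-g'}\lambda_{g-g'}\prod_{j=1}^nev_j^*(pt)\prod_{j=1}^{l(\mu_1)}(ev^D_j)^*(pt).
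$$
Relative and logarithmic stable maps give the same number \cite{amw}. We define
\begin{equation}\label{eq:Prel}
P^{X|D}_{g',d}(\mu_1,\mu_2)=\s^{2-2g'-l(\mu)}\prod_j\mu_1^{(j)}\cdot\sum_{g\geq g'}N^{X|D}_{g,d}(g',\mu_1,\mu_2)\,u^{2g-2+l(\mu)}.
\end{equation}

\subsection{Degeneration of the pair}
By deformation invariance, we may take $(X,D)$ to be the general fiber of a family $(\xl',\dl')$ over a curve, in which the surfaces stay smooth and $D$ degenerates to an irreducible curve with one node. To obtain such a family, take a general pencil through a nodal anticanonical curve, make a local base change, and blow up $k$ disjoint sections of $\dl'$ that avoid the node. We choose the base change so that $\dl'$ has the local equation $xy=\tau^2$ at the node, where $\tau$ is a parameter on the base.

Blow up the node in $\xl'$. The result is a degeneration as in Section \ref{sec:deg}, with two components. One is the blown-up surface, with the strict transform of the nodal curve and the exceptional curve as boundary. The other is $\pb^2$, with a conic and a line as boundary. We call this the \emph{basic degeneration}.

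Its dual complex $B$ consists of two half-strips $[o_1,o_2]\times\rb_{\geq0}$ glued along their boundaries. It is homeomorphic to the plane, and $B\setminus\{o_1,o_2\}$ is an oriented integral affine surface \cite[Section 1]{gs}. In any refinement, the affine structure at a new vertex is given by the fan of its toric component. We specialize the fixed contacts so that their legs lie on the ray $\rho=\{o_1\}\times\rb_{\geq0}$.

Fix an integer $G\geq g'$. By \cite{acmw}, the stable log maps of genus at most $G$ to the basic degeneration, with our discrete data, have finitely many tropical types. The tropical curves of these types, together with their limits, are parameterized by finitely many relatively open convex polyhedra $\Xi$. On each of them, the positions of the $n$ marked vertices define an affine map to a product of cells of $B$. We choose distinct rational points $x_1,\dots,x_n$ in the interior of a half-strip, such that $(x_1,\dots,x_n)$ avoids the image of every one of these maps that has rank less than $2n$.

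\begin{lemma}\label{lem:generic}
Take any refinement in which the $x_j$ are vertices. Let $\Gamma$ be a decorated graph with a non-zero contribution in some genus $g\leq G$. Then $\Gamma$ is rooted and $b_1(\Gamma)=g'$. Moreover, $h(\Gamma)$ belongs to a finite list of subsets of $B$ that does not depend on the refinement.
\end{lemma}

\begin{proof}
We have $b_1(\Gamma)\leq g'$. Stabilize to the basic degeneration. This only erases unmarked bivalent vertices, so we may regard $\Gamma$ as a point of some $\Xi$.

Let $\widehat\Gamma$ be obtained from $\Gamma$ by deleting the fixed legs and joining the ends of the free legs at one new vertex. Then
$$
\dim H_1(\widehat\Gamma;\rb)=b_1(\Gamma)+l(\mu_2)-1\leq n.
$$
A tangent vector $\xi$ to $\Xi$ moves each vertex $V$ with some velocity $\xi_V$, and $\xi_V=0$ over $o_1$ and $o_2$. For an edge $e$ leaving $V$ with contact order $v_e$, put $\phi_\xi(e)=\det(\xi_V,v_e)$. The velocities at the two ends of $e$ differ by a multiple of $v_e$, so reversing $e$ changes the sign of $\phi_\xi(e)$. The values at a vertex add up to zero, by balancing or because $\xi_V=0$. They vanish on the fixed legs, which stay on $\rho$. Hence $\phi_\xi\in H_1(\widehat\Gamma;\rb)$.

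Choose an edge $e_j$ at the marked vertex $V_j$. By the choice of the $x_j$, the velocities $\xi_{V_j}$ can be prescribed arbitrarily. So the map $\phi\mapsto(\phi(e_j))_j$ from $H_1(\widehat\Gamma;\rb)$ to $\rb^n$ is surjective, and therefore bijective. It follows that $b_1(\Gamma)=g'$, and that deleting $e_1,\dots,e_n$ from $\widehat\Gamma$ leaves a spanning tree.

Take $\xi_{V_j}=v_{e_j}$ and keep the other marked vertices at rest. Then $\phi_\xi=0$, so all edges at $V_j$ are parallel to $e_j$. Next take $\xi_{V_j}$ transverse to $e_j$. Then $\phi_\xi$ is non-zero on every edge at $V_j$, and it is supported on the simple cycle that $e_j$ forms with the spanning tree. So $V_j$ is bivalent. Removing the new vertex from the spanning tree now shows that $\Gamma$ is rooted.

Finally, along the convex subset of $\Xi$ on which the marked vertices lie at the $x_j$, we have $\phi_\xi=0$. A vertex that moves is therefore non-singular, all its edges are parallel, and it slides along them. By balancing it has edges on both sides. So $h(\Gamma)$ is constant on this subset.
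\end{proof}

\subsection{Refined counts of rooted graphs}
For a refinement $\xl$ in which the $x_j$ are vertices, put
\begin{equation}\label{eq:Pi}
\Pi_\xl=\frac{\s^{2-2g'-l(\mu)}}{|\aut(\mu_2)|}\sum_\Gamma\mult(\Gamma).
\end{equation}
The sum is over rooted graphs with $b_1(\Gamma)=g'$, with legs of weights $\mu$, and with total class pushing forward to $d$ in $\xl'$. It is finite. Indeed, $\sum\beta_V$ has degree zero on every component of $\xl_0$, so its degree on an ample line bundle is determined by $d$, and each $\beta_V$ in a non-zero term is effective and non-zero.

\begin{proposition}\label{prop:corr}
For every $G$ there are points $x_j$ and a refinement $\xl$ such that
$$
P^{X|D}_{g',d}(\mu_1,\mu_2)=\Pi_\xl+O(u^{2(G-g')+2}).
$$
\end{proposition}

\begin{proof}
Choose a refinement whose $1$-skeleton contains the finitely many subsets of Lemma \ref{lem:generic}, and apply Theorem \ref{thm:deg}. A contributing tropical curve of genus at most $G$ lies in the $1$-skeleton. A vertex in the interior of an edge could be moved, contradicting rigidity. So the curve is a decorated graph for this refinement, and it is rooted by Lemma \ref{lem:generic}. Conversely, every decorated graph is rigid. Now apply Proposition \ref{prop:glue}.
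\end{proof}

\begin{proposition}\label{prop:Pi}
Suppose that $(g',l(\mu))\neq(0,1)$ or that $d\cdot D=1$. Then $\Pi_\xl\in\Lef$, and $t\mapsto-t$ multiplies it by $(-1)^{d\cdot D-l(\mu)}$.
\end{proposition}

\begin{proof}
We introduce a finite set of \emph{sources}. Each source $\sigma$ has an oriented edge of $B$, a weight $w_\sigma$ and a variable $\epsilon_\sigma$. There is one source for each fixed leg, oriented inwards. There is also one for each $x_j$, each edge leaving $x_j$, and each weight up to the largest one that occurs in \eqref{eq:Pi}.

For an oriented edge $e$ of $B$, write $z^w$ for the symbol of the contact order of weight $w$ along $C_e$. Put
$$
A_e^{(0)}=\sum_{\sigma\text{ on }e}\Ll(1;\epsilon_\sigma z^{w_\sigma}),\qquad
A_e^{(N+1)}=A_e^{(0)}+\Sl_{Y_x}\Big(\sum_{e'\text{ entering }x}A_{e'}^{(N)}\Big)\Big|_e.
$$
Here $x$ is the initial vertex of $e$, and $|_e$ selects the terms whose outgoing contact is along $C_e$. The second term is absent if $e$ comes from infinity.

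Give each $\epsilon_\sigma$ degree $1$, and grade curve classes by an ample line bundle. Each series has finitely many terms of bounded degree. By Proposition \ref{prop:loo}, with monomials substituted for the $T_j$, every $A_e^{(N)}$ is positive. Since $\Sl_{Y_x}$ strictly increases degrees, the $A_e^{(N)}$ stabilize in each degree to a positive series $A_e$. Let $\Theta$ be the sum of the $A_e$ over the unbounded edges, oriented outwards.

Unwinding the recursion writes $\Theta$ as a sum over trees with one free leg, weighted by their multiplicities; the factors $1/m!$ account for automorphisms. Let $I$ be a set of sources, and let $\theta(I,\beta,w)$ be the total multiplicity of the trees that have class $\beta$, have a free leg of weight $w$, and use exactly the sources in $I$, each once. Then the coefficient of $\prod_{\sigma\in I}\epsilon_\sigma\cdot Q^\beta z^w$ in $\Theta$ is $\s^{-|I|}\theta(I,\beta,w)$. If $I\neq\emptyset$ or $w=1$, this monomial is not a proper power, so it occurs only in first terms $pM/\s$ of the series $\Ll(p;M)$. Hence
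\begin{equation}\label{eq:theta}
\theta(I,\beta,w)\in\s^{|I|-1}\,\Lef.
\end{equation}

Cutting a rooted graph at its marked vertices produces the following data: a pair of opposite sources at each $x_j$; a distribution of these $2n$ sources and of the $l(\mu_1)$ fixed legs among $l(\mu_2)$ trees; and a class for each tree. The connectedness and the total class of the graph depend only on these data, and $b_1(\Gamma)=g'$ is automatic. For given data, the total multiplicity is a product of $l(\mu_2)$ numbers $\theta$.

If $l(\mu_2)\geq2$, connectedness forces every tree to contain a source, so $\aut(\mu_2)$ acts freely on the data. If $l(\mu_2)=1$, the only tree contains a source unless $(g',l(\mu))=(0,1)$, in which case $w=1$ by assumption. So \eqref{eq:theta} applies to every factor. The total power of $\s$ is
$$
2n+l(\mu_1)-l(\mu_2)=2g'-2+l(\mu),
$$
and therefore $\Pi_\xl\in\Lef$.

For the sign, apply Proposition \ref{prop:loo} at each unmarked vertex. The two weights at a marked vertex are equal, and each bounded edge has two ends. So $t\mapsto-t$ multiplies $\mult(\Gamma)$ by $(-1)^{d\cdot D}$. It also changes the sign of $\s$.
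\end{proof}

\begin{theorem}\label{thm:rel}
Suppose that $(g',l(\mu))\neq(0,1)$ or that $d\cdot D=1$. Then, for suitable points $x_j$ and a suitable refinement $\xl$,
$$
P^{X|D}_{g',d}(\mu_1,\mu_2)=\Pi_\xl.
$$
This is a finite sum of quantum integers $[m]_q$ with $m-1\equiv d\cdot D-l(\mu)\pmod2$.
\end{theorem}

\begin{proof}
For every $G$, Propositions \ref{prop:corr} and \ref{prop:Pi} give an element of $\Lef$ of the required parity that agrees with the series up to order $u^{2(G-g')}$. All these elements have the same value at $u=0$. There are only finitely many representations of $SL_2$ of a given dimension. So one element occurs for infinitely many $G$, and it equals the series.
\end{proof}

\section{BPS polynomials of surfaces}\label{sec:5}

\subsection{Absolute and relative invariants}

\begin{lemma}\label{lem:absrel}
Let $(X,D)$ be as in Section $\ref{sec:4}$, and let $c=d\cdot D\geq1$. If $g'=0$ or $D^2\geq0$, then $P^X_{g',d}=P^{X|D}_{g',d}(\emptyset,1^c)$.
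\end{lemma}

\begin{proof}
Degenerate $X$ to the normal cone of $D$, keep the point conditions in $X$, and apply the degeneration formula \cite{li}. The new component $R$ is a $\pb^1$-bundle over $D$. Let $F$ be its fiber, and let $D_0$ be the section disjoint from $X$, so that $D_0^2=D^2$.

In a non-zero term, each vertex $V$ carries a class $\lambda_{g_V-k_V}$, where $k_V\geq0$ and $\sum k_V\leq g'$. Let $V$ be a vertex in $R$ of class $aD_0+bF$, with $a,b\geq0$ and with $m$ contact points. After inserting its Lambda class, the virtual dimension is
$$
aD^2+b+m+k_V-1.
$$
The relative insertions have complex degree at most $m$, so $aD^2+b+k_V\leq1$.

If $a\geq1$, a holomorphic $1$-form on $D$ pulls back to a nowhere vanishing section of the Hodge bundle. Then $\lambda_{g_V}=0$, and so $k_V\geq1$. This is impossible for $g'=0$. For $g'\geq1$ there is a point condition in $X$, so connectedness gives $b\geq1$, and the inequality fails when $D^2\geq0$.

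Thus $a=0$, $b=1$ and $k_V=0$, and the contact point of $V$ is fixed. As in (V1), the vertex contributes $1$ if $g_V=0$, and $0$ otherwise. So all vertices in $R$ are leaves. There is a single vertex in $X$, of genus $g$ and class $d$, with $c$ free simple contacts.
\end{proof}

\subsection{Arbitrary surfaces}

\begin{theorem}\label{thm:abs}
Let $X$ be a smooth projective surface and let $c_1(X)\cdot d\geq1$. If $g'=0$, or if $X$ is rational with $K_X^2\geq0$, then $P^X_{g',d}$ is a finite sum of quantum integers $[2j+1]_q$.
\end{theorem}

\begin{proof}
A rational surface is deformation equivalent to $\pb^1\times\pb^1$ or to some $X_k$, and $D^2=K_X^2$. So the rational case follows from Lemma \ref{lem:absrel} and Theorem \ref{thm:rel}.

Now let $X$ be non-rational and $g'=0$. By deformation invariance, we may assume that $X$ is the blow-up of a minimal surface at general distinct points. Suppose that $P^X_{0,d}\neq0$. We show that $d$ is the class of a $(-1)$-curve or of a fiber of a ruling. In these two cases the invariants are local, and they agree with those of $X_1$ and of $\pb^1\times\pb^1$, respectively.

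\textbf{Case $(1)$:} the minimal surface has nef canonical class. Since $d$ is effective and $K_X\cdot d<0$, some exceptional curve $E$ has $d\cdot E<0$. Degenerate to the normal cone of $E$, keeping the points in $X$. The new component is the Hirzebruch surface $\mathbb F_1$, and $E$ specializes to its negative section. For a vertex of class $aE+bF$ in this component, the dimension count of Lemma \ref{lem:absrel} gives $a+b\leq1$. Since $d\cdot E=\sum(b-a)<0$, some vertex has $(a,b)=(1,0)$. It has no edges, so $d=E$.

\textbf{Case $(2)$:} $X$ is ruled over a curve of positive genus. Pulling back a holomorphic $1$-form shows that $\lambda_g=0$ unless the curves lie in fibers. A fiber cannot contain two general points, so $c_1(X)\cdot d\leq2$. If $c_1(X)\cdot d=2$, the curves pass through a general point and $d$ is the fiber class. If $c_1(X)\cdot d=1$, then $d$ is one of the two $(-1)$-curves in a singular fiber.
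\end{proof}

Following \cite{ab}, let $n_g$ be the genus $g$ Gopakumar-Vafa invariant of $X\times\pb^1$ in the class $(d,0)$, with insertions pulled back from $c_1(X)\cdot d-1$ points of $X$ and one point of $\pb^1$. By \cite[Lemma 3.3]{ab},
$$
P^X_{0,d}=\sum_{g\geq0}(-1)^gn_g\,(q-2+q^{-1})^g.
$$

\begin{corollary}\label{cor:gv}
Either all $n_g$ vanish, or there is an integer $h\geq0$ with $2h+1\leq n_0$ such that $(-1)^gn_g>0$ for $g\leq h$ and $n_g=0$ for $g>h$.
\end{corollary}

\begin{proof}
Write $P^X_{0,d}=\sum a_j[2j+1]_q$ as in Theorem \ref{thm:abs}. The identity
$$
[2j+1]_q=\sum_{g=0}^j\frac{2j+1}{2g+1}\binom{j+g}{2g}(q-2+q^{-1})^g
$$
gives
$$
(-1)^gn_g=\sum_{j\geq g}\frac{2j+1}{2g+1}\binom{j+g}{2g}a_j.
$$
If the $a_j$ are not all zero, take $h$ to be the largest index with $a_h\neq0$.
\end{proof}

\end{document}
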